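\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathit{id}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathbf{T}_\Sigma}
\newcommand{\CB}{\mathbf{CB}_\Sigma}
\newcommand{\KCT}{\mathbf{KCT}_\Sigma}
\newcommand{\sort}{\mathcal{S}}
\newcommand{\LW}{\mathsf{L}}
\newcommand{\RW}{\mathsf{R}}
\newcommand{\diag}{{\lhd}}
\newcommand{\codiag}{{\rhd}}
\newcommand{\cp}{{\blacktriangleleft}}
\newcommand{\cocp}{{\blacktriangleright}}
\newcommand{\dis}{{!}}
\newcommand{\codis}{\text{\textexclamdown}}
\newcommand{\tape}[1]{\overline{#1}}

\title{A Direct Proof of Freeness for Kleene-Cartesian Tape Diagrams}
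\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bonchi, Di Giorgio and Di Lavore showed that Kleene-Cartesian tape
diagrams form the free sesquistrict Kleene-Cartesian rig category on a
signature. We give a short proof of this theorem. It rests on one extension
lemma: functors defined on circuits extend to tapes and, because the trace is
uniform, so do natural transformations. The lemma yields the product $\otimes$
of tapes, its laws and its universal property.
\end{abstract}

\section{Introduction}

Since the work of Bainbridge~\cite{Bai}, the two monoidal products of sets and
relations have been used to describe two aspects of a program: the Cartesian
product $\otimes$ describes its data, and the disjoint union $\oplus$ its
control. Tape diagrams~\cite{BDS} display both at once, by placing
$\otimes$-diagrams, called circuits, inside $\oplus$-diagrams, called tapes.

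Bonchi, Di Giorgio and Di Lavore~\cite{BDD24,BDD} added loops to this language
and applied it to program logics. The theorem on which their semantics depends
\cite[Theorem~7.1]{BDD} states that the resulting category $\KCT$ is the free
sesquistrict Kleene-Cartesian rig category on $\Sigma$. The difficulty is that
$\otimes$ is not a constructor of tapes. It is defined by recursion, and one
must show that it obeys all the required laws in the presence of loops.

The proof in \cite[Appendix~F]{BDD} starts from the freeness theorem for tapes
without loops~\cite{BDS}. It adjoins traces by the construction of~\cite{KSW},
takes two successive quotients, and restricts the resulting adjunctions first
to rig categories and then to Cartesian bicategories. Along the way, each law
of $\otimes$ is computed on representatives of traced arrows.

In this paper we work with the tapes themselves. If $\otimes$ is disregarded,
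they present the free Kleene bicategory on the category of circuits, and
uniformity extends natural transformations from circuits to tapes
(Lemma~\ref{lem:ext}). Two applications of this fact give the interchange law.
Associativity needs checking only on circuits, and the compatibility of
$\otimes$ with distribution and traces is built into the construction. One law
needs a separate argument, namely that loops are lax homomorphisms for copying
and discarding, and a single fixpoint induction proves it.

We use no result of \cite{BDD24,BDD,BDS}. We rely only on elementary facts
about traces and biproducts, and on the fact that distributive symmetric
monoidal categories are rig categories.

\paragraph{Synopsis.}
Sections~\ref{sec:kleene} and~\ref{sec:kc} recall Kleene bicategories and
Kleene-Cartesian rig categories, with one lemma on each.
Section~\ref{sec:tapes} defines tapes and states the theorem, and
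Section~\ref{sec:free} proves it. Section~\ref{sec:end} discusses related work
and the origin of the ideas.

\section{Kleene Bicategories}\label{sec:kleene}

Composition is written in diagrammatic order. Monoidal categories and functors
are strict and symmetric. A monoidal category is \emph{poset enriched} if its
homsets are posets on which composition and product are monotone. A family of
comonoids, one on each object, is \emph{coherent} if the comonoid on the unit
consists of identities and the comonoid on a product is the product of the
comonoids. Coherent monoids are defined dually. All (co)monoids are
(co)commutative.

A \emph{trace} on $(\C,\oplus,0)$ sends $f\colon S\oplus X\to S\oplus Y$ to
$\tr_Sf\colon X\to Y$, subject to the usual axioms of tightening, strength,
joining, vanishing, sliding and yanking~\cite{JSV}. Given also
$f'\colon S'\oplus X'\to S'\oplus Y'$, put
\[
f\boxplus f'=(\id_S\oplus\sigma^\oplus_{S',X}\oplus\id_{X'});(f\oplus f');
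(\id_S\oplus\sigma^\oplus_{Y,S'}\oplus\id_{Y'}).
\]
The trace axioms give the superposing law
\begin{equation}\label{eq:super}
\tr_{S\oplus S'}(f\boxplus f')=\tr_Sf\oplus\tr_{S'}f'.
\end{equation}

\begin{defi}[\cite{BDD}]
A \emph{Kleene bicategory} is a poset enriched traced monoidal category
$(\K,\oplus,0)$ with coherent comonoids
$(\diag_X\colon X\to X\oplus X,\ e_X\colon X\to0)$ and coherent monoids
$(\codiag_X\colon X\oplus X\to X,\ u_X\colon 0\to X)$, such that:
\begin{enumerate}
\item[(K1)] every arrow is a homomorphism of monoids and of comonoids;
\item[(K2)] $\diag_X;\codiag_X\le\id_X$, \
$\id_{X\oplus X}\le\codiag_X;\diag_X$, \ $e_X;u_X\le\id_X$ \ and \
$\id_0\le u_X;e_X$;
\item[(K3)] $\tr_X(\codiag_X;\diag_X)\le\id_X$;
\item[(K4)] for $r\colon S\to T$ and ${\bowtie}\in\{\le,\ge\}$, if
$f;(r\oplus\id_Y)\bowtie(r\oplus\id_X);g$ then $\tr_Sf\bowtie\tr_Tg$.
\end{enumerate}
A \emph{Kleene morphism} is a monotone monoidal functor preserving the
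(co)monoids and the trace.
\end{defi}

Axiom (K4) is \emph{posetal uniformity}. Applying it to $f;(\id\oplus b)$ and
$(\id\oplus a);g$ and tightening, we obtain the form that we shall use: for
${\bowtie}\in\{\le,\ge,=\}$,
\begin{equation}\label{eq:U}\tag{U}
f;(r\oplus b)\bowtie(r\oplus a);g
\quad\Longrightarrow\quad
(\tr_Sf);b\;\bowtie\;a;\tr_Tg .
\end{equation}

By (K1), $0$ is a zero object and $\oplus$ is a biproduct~\cite{Fox}. We write
$\iota$ for injections, $\pi$ for projections, $[f,g]$ for copairing and
$\langle f,g\rangle$ for pairing. Composition preserves the operations
$f\sqcup g=\diag;(f\oplus g);\codiag$ and $\bot=e;u$. By (K2),
$f\sqcup f\le f$ and $\bot\le f$, so these are the binary join and the least
element of each homset. As in any category with biproducts,
\begin{equation}\label{eq:bip}
\iota_i;\pi_i=\id,\qquad \iota_i;\pi_j=\bot\quad(i\ne j),\qquad
\textstyle\bigsqcup_i\pi_i;\iota_i=\id .
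\end{equation}

A functor between Kleene bicategories that strictly preserves $\oplus$, $0$ and
the trace is already a Kleene morphism. Indeed, it preserves the unique arrows
$u$ and $e$, hence injections and projections, hence $\sigma^\oplus$, $\diag$
and $\codiag$, and hence joins and the order.

The next lemma expresses for traces the fixpoint identity of Elgot~\cite{Elg}
and the induction rule of Park~\cite{Park}.

\begin{lem}\label{lem:fix}
Let $f\colon S\oplus X\to S\oplus Y$ be an arrow of a Kleene bicategory.
\begin{enumerate}
\item There is $x\colon S\to Y$ such that $f;[x,\id_Y]=[x,\tr_Sf]$.
\item If $f;[y,b]\le[y,z]$, then $(\tr_Sf);b\le z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $g=\iota_S;f$, \ $x=\tr_S[g,g]$ \ and \ $m=\tr_S[g,\id_{S\oplus Y}]$.
By tightening, $h;m=\tr_S[g,h]$ for every $h$ with target $S\oplus Y$. Taking
$h=g$ and $h=\iota_X;f$ gives $f;m=[x,\tr_Sf]$. It remains to show that
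$m=[x,\id_Y]$.

From $\id_Y;(u_S\oplus\id_Y)=(u_S\oplus\id_Y);[g,\iota_Y]$ and \eqref{eq:U} we
get $\id_Y=\tr_S[g,\iota_Y]=\iota_Y;m$. For the other component,
\begin{align*}
\iota_S;m
&=\tr_S\big((g\oplus\id_S);(\id_S\oplus\sigma^\oplus_{Y,S});
  (\codiag_S\oplus\id_Y)\big) \tag{expanding $[g,\iota_S]$}\\
&=\tr_{S\oplus S}\big(((\codiag_S;g)\oplus\id_S);
  (\id_S\oplus\sigma^\oplus_{Y,S})\big) \tag{sliding}\\
&=\tr_S\big((x\oplus\id_S);\sigma^\oplus_{Y,S}\big)
  \tag{joining, tightening, strength}\\
&=\tr_S\big(\sigma^\oplus_{S,S};(\id_S\oplus x)\big)=x.
  \tag{tightening, yanking}
\end{align*}

(2) By (K2) and the hypothesis,
\[
f;(y\oplus b)\le f;[y,b];\diag\le[y,z];\diag=(y\oplus z);\codiag;\diag .
\]
Hence $(\tr_Sf);b\le z;\tr(\codiag;\diag)\le z$, by \eqref{eq:U} and (K3).
\end{proof}

\section{Kleene-Cartesian Rig Categories}\label{sec:kc}

\begin{defi}[\cite{CW}]
A \emph{Cartesian bicategory} is a poset enriched monoidal category
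$(\C,\otimes,1)$ with coherent comonoids $(\cp_X,\dis_X)$ and coherent monoids
$(\cocp_X,\codis_X)$, such that:
\begin{enumerate}
\item[(C1)] $\cp_X;\cocp_X=\id_X$ \ and \
$(\id_X\otimes\cp_X);(\cocp_X\otimes\id_X)
=(\cp_X\otimes\id_X);(\id_X\otimes\cocp_X)$;
\item[(C2)] $\cocp_X;\cp_X\le\id_{X\otimes X}$, \ $\id_X\le\dis_X;\codis_X$ \
and \ $\codis_X;\dis_X\le\id_1$;
\item[(C3)] $f;\cp_Y\le\cp_X;(f\otimes f)$ \ and \ $f;\dis_Y\le\dis_X$ \ for all
$f\colon X\to Y$.
\end{enumerate}
Morphisms are monotone monoidal functors preserving these \emph{black}
(co)monoids.
\end{defi}

A \emph{rig category} has two symmetric monoidal structures, $(\oplus,0)$ and
$(\otimes,1)$, together with natural isomorphisms
\[
\delta^l_{X,Y,Z}\colon X(Y\oplus Z)\to XY\oplus XZ,\qquad
\delta^r_{X,Y,Z}\colon (X\oplus Y)Z\to XZ\oplus YZ,\qquad 0X\cong0\cong X0
\]
satisfying Laplaza's coherence axioms~\cite{Lap}. Here $XY$ abbreviates
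$X\otimes Y$, and we write $\delta^{-l}$ for the inverse of $\delta^l$. We use
the following standard fact \cite[Section~2.3]{JY}.
\begin{quote}
(D) \ A symmetric monoidal category with finite coproducts, preserved by
$\otimes$ in each variable, is a rig category. The sum is the coproduct, and
the distributors and annihilators are inverse to the canonical comparison
arrows.
\end{quote}
(The two paths in each coherence diagram agree on every coproduct injection.)

A rig category is \emph{right strict} if both monoidal structures are strict
and $\delta^r$ and the annihilators are identities. A \emph{sesquistrict} rig
category is a right strict one, $\C$, with a functor $H\colon\mathbf S\to\C$
from a discrete category, such that every $\delta^l_{HA,X,Y}$ is an identity.
Its \emph{monomials} are the finite $\otimes$-products of objects $HA$.

\begin{defi}[\cite{BDD}]
A \emph{Kleene-Cartesian} (kc) \emph{rig category} is a poset enriched rig
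category that is a Kleene bicategory for $\oplus$ and a Cartesian bicategory
for $\otimes$, and satisfies
\begin{gather}
(\tr_Sf)\otimes\id_Z=\tr_{SZ}(f\otimes\id_Z),\label{eq:trper}\\[2pt]
\begin{aligned}
\cp_{X\oplus Y}&=[\,\cp_X;(\iota_X\otimes\iota_X),\
  \cp_Y;(\iota_Y\otimes\iota_Y)\,],
&\dis_{X\oplus Y}&=[\dis_X,\dis_Y],\\
\cocp_{X\oplus Y}&=\langle(\pi_X\otimes\pi_X);\cocp_X,\
  (\pi_Y\otimes\pi_Y);\cocp_Y\rangle,
&\codis_{X\oplus Y}&=\langle\codis_X,\codis_Y\rangle.
\end{aligned}\label{eq:coh}
\end{gather}
A \emph{morphism} from a sesquistrict kc-rig category $H\colon\mathbf S\to\C$
to another, $H'\colon\mathbf S'\to\C'$, is a pair of functors
$\alpha\colon\mathbf S\to\mathbf S'$ and $\Phi\colon\C\to\C'$ with
$H;\Phi=\alpha;H'$, where $\Phi$ preserves $\delta^l$ and is a morphism of
Kleene and of Cartesian bicategories.
\end{defi}

In \cite{BDD}, the equations \eqref{eq:coh} are written with distributors. The
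two forms agree because $\iota_{XY};\delta^{-l}_{X,Y,Z}=\id_X\otimes\iota_Y$,
by naturality of $\delta^l$ along $\iota_Y=\id_Y\oplus u_Z$, and likewise for
the other injection and for the projections.

\begin{lem}\label{lem:target}
In a sesquistrict kc-rig category, let $U,V,U_i$ be monomials.
\begin{enumerate}
\item Every $\delta^l_{U,X,Y}$ is an identity, and the functors $-\otimes Z$
and $U\otimes-$ are Kleene morphisms.
\item For $P=\bigoplus_iU_i$ and $f\colon P\to P'$,
\begin{equation}\label{eq:rec}
\begin{aligned}
\delta^l_{U\oplus P,Q,R}&=(\id\oplus\delta^l_{P,Q,R});
  (\id_{UQ}\oplus\sigma^\oplus_{UR,PQ}\oplus\id_{PR}),\\
\sigma^\otimes_{P,V\oplus Q}&=\delta^l_{P,V,Q};
  \big((\textstyle\bigoplus_i\sigma^\otimes_{U_i,V})\oplus
  \sigma^\otimes_{P,Q}\big),\\
f\otimes\id_{V\oplus Q}&=\delta^l_{P,V,Q};
  \big((f\otimes\id_V)\oplus(f\otimes\id_Q)\big);\delta^{-l}_{P',V,Q},\\
\id_P\otimes g&=\textstyle\bigoplus_i(\id_{U_i}\otimes g),
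\end{aligned}
\end{equation}
while $\delta^l_{0,Q,R}$, $\sigma^\otimes_{P,0}$ and $f\otimes\id_0$ all equal
$\id_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first claim follows by induction on $U$ from the coherence axioms
$\delta^l_{1,X,Y}=\id$ and
$\delta^l_{AB,X,Y}=(\id_A\otimes\delta^l_{B,X,Y});\delta^l_{A,BX,BY}$. By
naturality of the distributors, both functors then strictly preserve $\oplus$,
and they preserve $0$. The first preserves traces by \eqref{eq:trper}. For the
second, coherence gives
$\sigma^\otimes_{U,S\oplus X}=\sigma^\otimes_{U,S}\oplus\sigma^\otimes_{U,X}$.
So the naturality square of $\sigma^\otimes_{U,-}$ at
$f\colon S\oplus X\to S\oplus Y$ is a premise of \eqref{eq:U}, and
\[
\tr_{US}(\id_U\otimes f);\sigma^\otimes_{U,Y}
=\sigma^\otimes_{U,X};\tr_{SU}(f\otimes\id_U)
=(\id_U\otimes\tr_Sf);\sigma^\otimes_{U,Y}.
\]

(2) The first two equations are coherence axioms, with the identity
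distributors erased. The next two express naturality of $\delta^l$ and
$\delta^r$. The last claim holds because $0$ is initial.
\end{proof}

\section{Kleene-Cartesian Tape Diagrams}\label{sec:tapes}

Fix a monoidal signature $(\sort,\Sigma)$, so that each symbol of $\Sigma$ has
an arity and a coarity in $\sort^\star$. From now on $U,V$ range over words on
$\sort$ (monomials) and $P,Q$ over words of words (polynomials). We write
$P=\bigoplus_iU_i$ and $Q=\bigoplus_jV_j$, and set
$PQ=\bigoplus_i\bigoplus_jU_iV_j$.

\emph{Circuits} are the string diagrams built from $\Sigma$ and from black
(co)monoids on the sorts. Ordered by the laws of Cartesian bicategories, they
form by construction the free Cartesian bicategory $\CB$ on $\Sigma$, whose
objects are the monomials. \emph{Tapes} are the well-typed terms of the
following grammar, where $c$ is a circuit:
\[
t::=\tape c\mid\id_U\mid\id_0\mid\sigma^\oplus_{U,V}\mid\diag_U\mid e_U\mid
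\codiag_U\mid u_U\mid t;t\mid t\oplus t\mid\tr_Ut .
\]
Identities, $\oplus$-symmetries, $\diag,e,\codiag,u$ and traces are extended to
polynomials by coherence and joining.

The multiplicative structure is derived. The \emph{whiskering} $\LW_U(t)$
replaces in $t$ each $\tape c$ by $\tape{\id_U\otimes c}$ and each subscript
$V$ by $UV$; the whiskering $\RW_U(t)$ does the same on the right. Read from
left to right, with $\LW_P(t)$ for $\id_P\otimes t$ and $\RW_Q(t)$ for
$t\otimes\id_Q$, the equations of Lemma~\ref{lem:target}(2) and \eqref{eq:coh}
define by recursion the polynomial whiskerings, $\delta^l$, $\sigma^\otimes$
and the black (co)monoids. The tape $\delta^{-l}$ is the mirror image of
$\delta^l$. Finally,
\begin{equation}\label{eq:per}
t\otimes s=\LW_P(s);\RW_{Q'}(t)\qquad
\text{for }t\colon P\to P'\text{ and }s\colon Q\to Q'.
\end{equation}

The axioms on tapes are the following, an equation counting as two
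inequalities:
\begin{enumerate}
\item[(T1)] the laws of traced symmetric monoidal categories, for $(\oplus,0)$;
\item[(T2)] $\tape{\id_U}=\id_U$, \ $\tape{c;d}=\tape c;\tape d$, \ and
$\tape c\le\tape d$ whenever $c\le d$ in $\CB$;
\item[(T3)] each $(\codiag_U,u_U,\diag_U,e_U)$ is a bicommutative bimonoid, and
each $\tape c$ is a homomorphism of these monoids and comonoids;
\item[(T4)] (K2) and (K3) for monomials.
\end{enumerate}
Let $\le_{\mathbb{KC}}$ be the least preorder that contains the axioms, is
compatible with $;$, $\oplus$ and $\otimes$, and is closed under (K4). The
category $\KCT$ has polynomials as objects and tapes as arrows, two tapes being
identified when each is below the other.

\begin{rem}
The presentation in \cite{BDD} differs in two inessential ways. It lists the
laws of circuits under the bar and propagates them by the rules for $;$ and
$\otimes$, which amounts to (T2). It also states uniformity with two tapes
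$r_2\le r_1$ in place of $r$, with premise
$f;(r_1\oplus\id)\le(r_2\oplus\id);g$ or its dual. This premise implies the
premise of (K4) for $r=r_2$, so the rules are equivalent.
\end{rem}

An \emph{interpretation} of $\Sigma$ in $H\colon\mathbf S\to\C$ sends each sort
to an object of $\mathbf S$ and each symbol to an arrow of $\C$ of the
corresponding type.

\begin{thm}[{\cite[Theorem~7.1]{BDD}}]\label{thm:main}
The inclusion $\sort\to\KCT$ is a sesquistrict kc-rig category, and it is
freely generated by $(\sort,\Sigma)$: every interpretation in a sesquistrict
kc-rig category extends to a unique morphism out of it.
\end{thm}

\section{Free Kleene-Cartesian Rig Categories}\label{sec:free}

Let $\T$ be defined like $\KCT$, but \emph{without} requiring the preorder to
be compatible with $\otimes$. We shall prove the theorem for $\T$, and find
that $\T=\KCT$. We write $c$ for the arrow $\tape c$ of $\T$.

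\subsection{Extending Functors and Natural Transformations}

\begin{lem}\label{lem:kleene}
$\T$ is a Kleene bicategory.
\end{lem}
\begin{proof}
By (K4) with $r=\id$, the trace is monotone. So $\T$ is a poset enriched traced
monoidal category satisfying (K4), and therefore \eqref{eq:U}. The (co)monoid
laws and (K2) pass from monomials to their sums by coherence. So does (K3), by
\eqref{eq:super} and
$\codiag_{P\oplus Q};\diag_{P\oplus Q}
=(\codiag_P;\diag_P)\boxplus(\codiag_Q;\diag_Q)$.

We prove (K1) by induction on tapes. Homomorphisms are closed under $;$ and
$\oplus$ and include identities and symmetries. By (T3) they include circuits
and $\diag_U,e_U,\codiag_U,u_U$. If $f\colon U\oplus P\to U\oplus Q$ is a
homomorphism, then
\begin{align*}
f;(\diag_U\oplus\diag_Q)&=(\diag_U\oplus\diag_P);(f\boxplus f),
& f;(e_U\oplus e_Q)&=(e_U\oplus e_P);\id_0,\\
(f\boxplus f);(\codiag_U\oplus\codiag_Q)&=(\codiag_U\oplus\codiag_P);f,
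& \id_0;(u_U\oplus u_Q)&=(u_U\oplus u_P);f.
\end{align*}
These are four premises of \eqref{eq:U}. By \eqref{eq:super} and vanishing, the
four conclusions say that $\tr_Uf$ is a homomorphism.
\end{proof}

\begin{lem}[Extension]\label{lem:ext}
Let $\K$ be a Kleene bicategory.
\begin{enumerate}
\item Every monotone functor $F\colon\CB\to\K$ extends to a unique Kleene
morphism $F^\sharp\colon\T\to\K$.
\item Let $F,G\colon\T\to\K$ be Kleene morphisms. Suppose that arrows
$\theta_U\colon FU\to GU$ satisfy $Fc;\theta_V=\theta_U;Gc$ for all circuits
$c\colon U\to V$. Then $\theta_P=\bigoplus_i\theta_{U_i}$ is a natural
transformation from $F$ to $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An extension must send $P$ to $\bigoplus_iFU_i$, a circuit $c$ to $Fc$, and
every other constructor to the same operation in $\K$. This defines $F^\sharp$
on terms. It is monotone, hence well defined, because each axiom and rule of
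$\T$ is valid in $\K$.

(2) We show $Ft;\theta_Q=\theta_P;Gt$ by induction on $t\colon P\to Q$. For
circuits this is the hypothesis. For the other constants it is their naturality
in $\K$, and the cases of $;$ and $\oplus$ are immediate. For $t=\tr_Uf$, the
induction hypothesis reads
$Ff;(\theta_U\oplus\theta_Q)=(\theta_U\oplus\theta_P);Gf$, and \eqref{eq:U}
concludes.
\end{proof}

\subsection{The Rig Structure}

Using Lemma~\ref{lem:ext}(1), define Kleene morphisms
$\LW_U,\RW_Q\colon\T\to\T$ by their values on circuits,
\[
\LW_U(c)=\id_U\otimes c,\qquad
\RW_Q(c)=\textstyle\bigoplus_j(c\otimes\id_{V_j}),
\]
and define a functor $\LW_P$ by $\LW_P(t)=\bigoplus_i\LW_{U_i}(t)$. On objects,
$\LW_P(Q)=PQ=\RW_Q(P)$. Define $\otimes$ from these functors by \eqref{eq:per}.
We check in Section~\ref{sec:proof} that this agrees with the recursive
definition.

\begin{prop}\label{prop:rig}
$\sort\to\T$ is a poset enriched sesquistrict rig category satisfying
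\eqref{eq:trper}. The functor $\CB\to\T$ is monoidal for $\otimes$.
\end{prop}
\begin{proof}
\emph{Interchange.} Fix a circuit $c\colon U\to U'$. The arrows
$c\otimes\id_V\colon\LW_U(V)\to\LW_{U'}(V)$ are natural with respect to
circuits, by the interchange law of $\CB$. Their extension to $Q$ is
$\RW_Q(c)$. By Lemma~\ref{lem:ext}(2), for every tape $s\colon Q\to Q'$,
\[
\LW_U(s);\RW_{Q'}(c)=\RW_Q(c);\LW_{U'}(s).
\]
Now fix $s$. The same equation says that the arrows
$\LW_U(s)\colon\RW_Q(U)\to\RW_{Q'}(U)$ are natural with respect to circuits.
Their extension to $P$ is $\LW_P(s)$. By Lemma~\ref{lem:ext}(2) again, for
every tape $t\colon P\to P'$,
\[
\LW_P(s);\RW_{Q'}(t)=\RW_Q(t);\LW_{P'}(s).
\]
So $\otimes$ is a monotone bifunctor, with $\id_P\otimes s=\LW_P(s)$ and
$t\otimes\id_Q=\RW_Q(t)$. On circuits it agrees with the product of $\CB$.

\emph{Unit and associativity.} In each of the equations
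\[
\LW_1t=t=\RW_1t,\qquad \LW_U\LW_Vt=\LW_{UV}t,\qquad
\RW_Q\LW_Ut=\LW_U\RW_Qt,\qquad \RW_{Q'}\RW_Qt=\RW_{QQ'}t
\]
the two sides are Kleene morphisms in $t$ that agree on circuits. They are
therefore equal, by Lemma~\ref{lem:ext}(1). Summing over monomials gives
$\LW_P\LW_Qt=\LW_{PQ}t$ and $\RW_Q\LW_Pt=\LW_P\RW_Qt$. Thus $\otimes$ is
strictly unital and associative.

Kleene morphisms preserve injections. Hence
$\iota_i\otimes\iota_j=\LW_{U_i}(\iota_j);\RW_Q(\iota_i)$ is the injection of
the summand $U_iV_j$ into $PQ$. Dually, $\pi_i\otimes\pi_j$ is the projection
onto it.

\emph{Symmetry.} Define $\sigma^\otimes_{P,Q}$ from the symmetries of $\CB$ by
\[
(\iota_i\otimes\iota_j);\sigma^\otimes_{P,Q}
=\sigma^\otimes_{U_i,V_j};(\iota_j\otimes\iota_i).
\]
Precomposing with injections reduces the hexagon law and
$\sigma^\otimes_{P,Q};\sigma^\otimes_{Q,P}=\id$ to the same laws in $\CB$. For
a monomial $V$, the arrow
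$\sigma^\otimes_{P,V}=\bigoplus_i\sigma^\otimes_{U_i,V}$ is natural in $P$, by
Lemma~\ref{lem:ext}(2) for $\RW_V$ and $\LW_V$. For general $Q$,
\[
(\id_P\otimes\iota_j);\sigma^\otimes_{P,Q}
=\sigma^\otimes_{P,V_j};(\iota_j\otimes\id_P).
\]
The right-hand side is natural in $P$, and the arrows $\id_P\otimes\iota_j$ are
natural in $P$ and jointly epic. So $\sigma^\otimes_{P,Q}$ is natural in $P$.
Being the inverse of $\sigma^\otimes_{Q,P}$, it is natural in $Q$ as well.

\emph{Distributivity and trace.} The functors $\LW_U$ and $\RW_Q$ preserve
$\sqcup$ and $\bot$, and hence so does $\LW_P$. By \eqref{eq:bip}, $\otimes$
preserves finite biproducts in each variable, so $\T$ is a rig category by (D).
Since $\RW_Q$ and $\LW_U$ strictly preserve $\oplus$, $0$ and injections,
$\delta^r$, $\delta^l_{U,-,-}$ and the annihilators are identities. Equation
\eqref{eq:trper} says that $\RW_Z$ preserves traces, which holds by
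construction.
\end{proof}

\subsection{The Cartesian Structure}

Write $\cp_i,\dis_i,\cocp_i,\codis_i$ for the black (co)monoid of $U_i$ in
$\CB$, and put
\begin{align*}
\cp_P&=\textstyle\bigsqcup_i\pi_i;\cp_i;(\iota_i\otimes\iota_i),
&\dis_P&=\textstyle\bigsqcup_i\pi_i;\dis_i,\\
\cocp_P&=\textstyle\bigsqcup_i(\pi_i\otimes\pi_i);\cocp_i;\iota_i,
&\codis_P&=\textstyle\bigsqcup_i\codis_i;\iota_i.
\end{align*}

\begin{prop}\label{prop:cb}
With these arrows, $\T$ is a kc-rig category.
\end{prop}
\begin{proof}
By \eqref{eq:bip}, we have $\iota_i;\cp_P=\cp_i;(\iota_i\otimes\iota_i)$ and
$\iota_i;\dis_P=\dis_i$. This gives the first line of \eqref{eq:coh}. It also
reduces the comonoid laws, after precomposition with $\iota_i$, and their
coherence, after precomposition with $\iota_i\otimes\iota_j$, to the same laws
in $\CB$. The monoids are dual.

For (C1) and (C2) we expand the joins. Using \eqref{eq:bip} and the laws of
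$\CB$,
\begin{align*}
\cp_P;\cocp_P&=\textstyle\bigsqcup_i\pi_i;\cp_i;\cocp_i;\iota_i=\id_P,\\
\cocp_P;\cp_P&=\textstyle\bigsqcup_i(\pi_i\otimes\pi_i);\cocp_i;\cp_i;
  (\iota_i\otimes\iota_i)\le\id_{PP},\\
\dis_P;\codis_P&\ge\textstyle\bigsqcup_i\pi_i;\dis_i;\codis_i;\iota_i\ge\id_P,\\
\codis_P;\dis_P&=\textstyle\bigsqcup_i\codis_i;\dis_i\le\id_1,\\
(\id\otimes\cp_P);(\cocp_P\otimes\id)&=\textstyle\bigsqcup_i
  (\pi_i\otimes\pi_i);(\id\otimes\cp_i);(\cocp_i\otimes\id);
  (\iota_i\otimes\iota_i).
\end{align*}
The other side of the Frobenius law expands in the same way, and the two joins
agree term by term.

It remains to prove (C3). For $f\colon P\to Q$ put
$f^\bullet=\cp_P;(f\otimes f)$, and call $f$ \emph{lax} if
$f;\cp_Q\le f^\bullet$ and $f;\dis_Q\le\dis_P$. By \eqref{eq:coh},
\begin{equation}\label{eq:bullet}
[f,g]^\bullet=[f^\bullet,g^\bullet].
\end{equation}
Circuits, identities, injections and $\bot$ are lax. Lax arrows are closed
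under composition and joins by monotonicity, and under copairing by
\eqref{eq:bullet} and \eqref{eq:coh}. This covers every constructor except the
trace, since $e$ and $u$ are instances of $\bot$ and
\[
\sigma^\oplus=[\iota_2,\iota_1],\qquad\codiag=[\id,\id],\qquad
\diag=\iota_1\sqcup\iota_2,\qquad f\oplus g=[f;\iota_1,\,g;\iota_2].
\]

Let $f\colon U\oplus P\to U\oplus Q$ be lax, and take $x$ from
Lemma~\ref{lem:fix}(1). Writing $h=[x,\id_Q]$, we have
\begin{align*}
f;[x^\bullet,\cp_Q]
&=f;\cp_{U\oplus Q};(h\otimes h) \tag{by \eqref{eq:bullet}}\\
&\le(f;h)^\bullet \tag{$f$ is lax}\\
&=[x^\bullet,(\tr_Uf)^\bullet].
  \tag{Lemma~\ref{lem:fix}(1) and \eqref{eq:bullet}}
\end{align*}
Also $f;[\dis_U,\dis_Q]\le[\dis_U,\dis_P]$, because $f$ is lax.
Lemma~\ref{lem:fix}(2) turns these two inequalities into
$(\tr_Uf);\cp_Q\le(\tr_Uf)^\bullet$ and $(\tr_Uf);\dis_Q\le\dis_P$. So
$\tr_Uf$ is lax, and by induction every tape is.
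\end{proof}

\begin{rem}
In \cite[Appendix~F]{BDD}, the laws of the black (co)monoids are transferred
from the category without traces, and (C3) for traced arrows is not discussed.
That case does depend on (K3). Since $\dis_1=\id_1$, the second inequality of
(C3) for $\tr_1(\codiag_1;\diag_1)$ is exactly (K3) at the object $1$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
We first show that $\T=\KCT$. The substitutions defining $\LW_U$ and $\RW_U$ in
Section~\ref{sec:tapes} are the recursion of Lemma~\ref{lem:ext}(1). The
equations of Lemma~\ref{lem:target}(2) and \eqref{eq:coh} hold in $\T$, by
Propositions~\ref{prop:rig} and~\ref{prop:cb}. By induction on polynomials,
each derived operation of Section~\ref{sec:tapes} therefore represents the
operation of the same name in $\T$. In particular the term $t\otimes s$
represents the product in $\T$, which is monotone. So the preorder defining
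$\T$ is already compatible with $\otimes$, and it equals $\le_{\mathbb{KC}}$.

Now take an interpretation in a sesquistrict kc-rig category
$H\colon\mathbf S\to\C$, with sort component $\alpha$. It determines a morphism
of Cartesian bicategories $F\colon\CB\to\C$, and each $FU$ is a monomial of
$\C$. Put $\Phi=F^\sharp$. We claim that
\[
\Phi(\LW_Ut)=\id_{FU}\otimes\Phi t,\qquad
\Phi(\RW_Qt)=\Phi t\otimes\id_{\Phi Q}.
\]
By Lemma~\ref{lem:target}(1), all four sides are Kleene morphisms in $t$, so it
suffices to take for $t$ a circuit $c$. The first equation then holds because
$F$ is monoidal. The second becomes
$\bigoplus_j(Fc\otimes\id_{FV_j})=Fc\otimes\id_{\Phi Q}$. This follows from
\eqref{eq:rec}, whose distributors are identities because the source and target
of $Fc$ are monomials.

Summing the first equation over the monomials of $P$ gives
$\Phi(\LW_Pt)=\id_{\Phi P}\otimes\Phi t$. Hence $\Phi$ strictly preserves
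$\otimes$. On monomials, it preserves $1$, $\sigma^\otimes$ and the black
(co)monoids because $F$ does. On polynomials, it preserves $\delta^l$,
$\sigma^\otimes$ and the black (co)monoids because these obey the same
recursions, \eqref{eq:rec} and \eqref{eq:coh}, in $\T$ and in $\C$. Thus
$(\alpha,\Phi)$ is a morphism extending the interpretation.

Any other such morphism has sort component $\alpha$, and restricts on circuits
to a morphism of Cartesian bicategories extending the interpretation. That
restriction is $F$, so the morphism is $F^\sharp$ by Lemma~\ref{lem:ext}(1).
\end{proof}

\begin{rem}
Signatures whose symbols have polynomial types need no further argument.
Replace $s\colon P\to Q$ by symbols $s_{ij}\colon U_i\to V_j$. Since $\oplus$
is a biproduct, interpreting $s$ is the same as interpreting all the $s_{ij}$
(this reduction is from~\cite{BDS}). Also, adding to (T1)--(T4) any law valid
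in all kc-rig categories leaves $\KCT$ unchanged, since that law holds in it.
\end{rem}

\section{Concluding remarks}\label{sec:end}

We proved the freeness of Kleene-Cartesian tapes (Theorem~\ref{thm:main}) from
their universal property as a Kleene bicategory (Lemma~\ref{lem:ext}). The
proof also shows that the rule making $\le_{\mathbb{KC}}$ compatible with
$\otimes$ is redundant, given (T2).

The theorem, the definitions and posetal uniformity are due to Bonchi, Di
Giorgio and Di Lavore~\cite{BDD24,BDD}. The trace case of
Lemma~\ref{lem:kleene} is their argument that uniformity preserves biproducts.
The trace case of Proposition~\ref{prop:cb} is a counterpart of their
inequality $(f\otimes g)^*\le f^*\otimes g^*$. Defining $\otimes$ on tapes
through whiskerings, in the manner of premonoidal categories~\cite{PR}, comes
from~\cite{BDS}, as do the black (co)monoids on polynomials. Tapes without
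loops can also be analysed as matrices of circuits, both in the setting
of~\cite{BDS} and in the probabilistic setting of Bonchi and Cioffo~\cite{BC}.

Extending a tensor product to a free completion one variable at a time is a
classical method, familiar from Day convolution~\cite{Day,IK}. The trace case
of Lemma~\ref{lem:ext}(2) is the observation behind Hasegawa's constructions of
new traced categories from uniform ones~\cite{Has}. Lemma~\ref{lem:fix}(1)
belongs to the known correspondence between feedback and iteration~\cite{CS},
and Lemma~\ref{lem:fix}(2) is the trace form of one of Kozen's induction
rules~\cite{Koz}. What this paper adds is their combination: uniformity
provides the two-dimensional universal property that the classical method
requires, and this replaces the intermediate free constructions and the
computations on their representatives.

\end{document}
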